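# Tight bounds for packing any fixed graph parameterized by clique-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the $H$-Packing problem asks whether a graph $G$ has $t$ vertex-disjoint subgraphs isomorphic to $H$. Bojikian and Kratsch (ESA 2026) gave tight bounds on graphs of clique-width $k$ when $H$ is a clique, and asked about other graphs $H$. We settle this for every $H$. We define a computable integer $\rho(H)$ and solve $H$-Packing in time $f(k)n^{O(k^{\rho(H)})}$. Whenever $H$ has a component with at least three vertices, time $f(k)n^{o(k^{\rho(H)})}$ is impossible unless $\kappa$-Clique, and even its chained version, can be solved in time $f(\kappa)n^{o(\kappa)}$. For induced copies of an $h$-vertex graph, the exponent was expected to be $\Theta(k^{h-1})$, as for cliques. We show that this is false: for induced paths on $h\ge5$ vertices it is $\Theta(k^{h-2})$. When $H$ or its complement is 2-connected, we determine exactly when the expected bound holds.

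## 1 Introduction

Problems expressible in $\mathrm{MSO}_1$ are fixed-parameter tractable on graphs of clique-width $k$ [5]. Several other basic problems, including Max-Cut, Hamiltonian Cycle and Graph Coloring, are W[1]-hard but can be solved in time $n^{g(k)}$. For these, the aim is to find the right order of growth of $g$ [1, 7, 8].

Bojikian and Kratsch [3] did this for packing cliques of size $d\ge3$. They gave an $n^{O(k^{d-1})}$ algorithm and excluded time $n^{o(k^{d-1})}$ under the Exponential-Time Hypothesis (ETH). They then asked about an arbitrary fixed graph $H$. They expected induced copies to obey the same bound as cliques, and reported that the subgraph case seems to depend on $H$ in a complicated way.

Refutations of ETH have since been announced; see [12] for a discussion. However, the proof in [3] only needs that Multi-Colored Clique with $\kappa$ colors has no $f(\kappa)n^{o(\kappa)}$ algorithm, and that hypothesis still stands. We assume only the same statement for the more general *chained* problem of [2], and call it the *Chained Clique Hypothesis* (see Section 2).

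**Our results.** The exponent for $H$ is governed by the ways of cutting a component of $H$ into two connected parts. Only those cuts count for which many copies of the two parts cannot be reassembled in a new way.

Let $J$ be a connected graph. A *$J$-factor* of a graph is a set of vertex-disjoint subgraphs isomorphic to $J$ that cover all vertices. For $F\subseteq E(J)$, the *blow-up* $J_F^N$ has vertex set $V(J)\times[N]$ and two kinds of edges:

- *free* edges $(u,i)(v,j)$ for all $uv\in F$ and $i,j\in[N]$;
- *fixed* edges $(u,i)(v,i)$ for all $uv\in E(J)\setminus F$ and $i\in[N]$.

We call $F$ *rigid* if, for every $N$, every $J$-factor of $J_F^N$ uses all fixed edges. For $B\subseteq V(J)$, let $\delta(B)$ be the set of edges leaving $B$, and let $N(B)$ be the set of their ends outside $B$. The set $\delta(B)$ is a *bond* if $J[B]$ and $J-B$ are nonempty and connected. Define
$$\rho(H)=\max\{\,|N(B)| : \delta(B)\text{ is a rigid bond of a component of }H\,\},$$
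with $\rho(H)=0$ if $H$ has no edges.

**Theorem 1.** *For every fixed graph $H$, $H$-Packing can be solved in time $f(k)n^{O(k^{\rho(H)})}$ on graphs given with a $k$-expression.*

**Theorem 2.** *Let $H$ have a component with at least three vertices. On graphs given with a linear $k$-expression, $H$-Partition is W[1]-hard, and under the Chained Clique Hypothesis it has no $f(k)n^{o(k^{\rho(H)})}$ algorithm.*

For all other $H$, the problem reduces to maximum matching, so the classification is complete. We have $\rho(K_d)=d-1$, which is the exponent of [3]. The value is $1$ for trees with an edge, $2$ for cycles, and $a+b-2$ for $K_{a,b}$ with $a,b\ge2$. Rigidity matters: the $2\times2a$ grid has a bond with $|N(B)|=2a$, but its value of $\rho$ is at most $a+1$.

For induced copies a different quantity appears. An *extension* of $H-z$ is a set $X\subseteq V(H-z)$ such that adding a vertex with neighborhood $X$ to $H-z$ gives a graph isomorphic to $H$. Let $\nu(H)$ be the minimum, over all vertices $z$, of the number of extensions of $H-z$.

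**Theorem 3.** *Let $H$ be a fixed graph with $h\ge3$ vertices.*

*(a) Given a $k$-expression, Induced $H$-Packing can be solved in time $f(k)n^{O(k^{h-1})}$. If $\nu(H)\ge2$, it can be solved in time $f(k)n^{O(k^{h-2})}$.*

*(b) Suppose that $H$ or its complement is 2-connected, and let $d=h-1-\lfloor\log_2\nu(H)\rfloor$. Under the Chained Clique Hypothesis, Induced $H$-Partition has no $f(k)n^{o(k^d)}$ algorithm, even given a linear $k$-expression.*

For the graphs in (b), the optimal exponent is therefore $\Theta(k^{h-1})$ if and only if $\nu(H)=1$, and it is $\Theta(k^{h-2})$ when $\nu(H)\in\{2,3\}$.

The path $P_h$ with $h\ge4$ has $\nu(P_h)=2$. Indeed, deleting any vertex leaves a nontrivial path that can be reattached by either end, and deleting an end vertex leaves exactly two extensions. For $h\ge5$ the complement of $P_h$ is 2-connected, since a union of paths on at least four vertices has a connected complement. So these paths have exponent $\Theta(k^{h-2})$, contrary to the expectation in [3].

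All our bounds concern the exponent of $n$. Unlike the algorithm of [3], ours have a factor $f(k)$, and our lower bounds allow such a factor.

**Related work.** Kirkpatrick and Hell [9] proved $H$-Partition NP-complete for the graphs in Theorem 2. Our links and switches are versions of their gadgets. From [3] we take the ideas of encoding values by numbers of partial copies, addressing them by tuples of labels, and selecting one option along a chain. Esmer and Marx [6] study $H$-Packing parameterized by treewidth, and Knop [10] studies partitions into induced copies under other structural parameters.

Keeping only representative partial solutions is a standard approach, used for Hamiltonian Cycle and clique-width in [1]. The degree reduction in Lemma 11 is due to Chen, Jansen and Pieterse [4], who used it to sparsify Boolean constraints. Kwon [11] computes a $2k$-expression of a graph of clique-width $k$ in time $2^{O(k^{10})}n^2$. With his algorithm, our upper bounds need no expression in the input.

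**Organization.** Section 2 contains the definitions and the basic facts about rigid bonds. Section 3 proves Theorems 1 and 3(a), and Section 4 proves Theorems 2 and 3(b). Section 5 lists what remains open.

## 2 Preliminaries

Throughout, $H$ is fixed and has $h$ vertices. Hidden constants may depend on $H$, and $f$ denotes a computable function. A *copy* of a graph is a subgraph isomorphic to it.

> **$H$-Packing.**
> *Input:* A graph $G$ with $n$ vertices and an integer $t$.
> *Question:* Does $G$ contain $t$ vertex-disjoint copies of $H$?

$H$-Partition is the case $n=th$. In the *induced* versions, each copy must be an induced subgraph, and edges between different copies are allowed.

> **Chained Multi-Colored Clique.**
> *Input:* A graph whose vertices are partitioned into classes $V_{j,i}$, for layers $j\in[\ell]$ and colors $i\in[\kappa]$.
> *Question:* Can one vertex be chosen from each class so that any two chosen vertices in equal or consecutive layers are adjacent?

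The *Chained Clique Hypothesis* states that this problem has no $f(\kappa)n^{o(\kappa)}$ algorithm, where $n$ is the total input size. The case $\ell=1$ is Multi-Colored Clique.

**Clique expressions.** A *$k$-expression* builds a graph with vertex labels in $[k]$. Its operations create a labeled vertex, take a disjoint union, add all edges between two distinct labels, or change one label into another. It is *linear* if every union adds a single vertex.

Keeping only the creation and union nodes gives a binary tree whose leaves are the vertices of $G$. For a node $x$, let $V_x$ be the set of vertices below $x$, let $\overline{V_x}=V(G)\setminus V_x$, and let $\lambda_x\colon V_x\to[k]$ be the labeling at $x$. We use two immediate properties.

1. Vertices of $V_x$ with equal labels have the same neighbors in $\overline{V_x}$.
2. If $y$ is a child of $x$, then on $V_y$ the label $\lambda_x$ is a function of $\lambda_y$.

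Adjacency always refers to the final graph $G$. By the first property, adjacency between the vertex sets of two siblings depends only on the labels.

**Rigid bonds.** Every $J$-factor of $J_F^N$ has $N|E(J)|$ edges. Hence it uses all fixed edges if and only if it has at most $N|F|$ free edges.

**Lemma 4.** *Let $J$ be connected.*

*(a) If $\delta(B)$ is a rigid bond and $A=V(J)\setminus B$, then every copy in a $J$-factor of $J^N_{\delta(B)}$ has vertex set $(A\times\{i\})\cup(B\times\{j\})$ for some $i,j$.*

*(b) If $J[D]$ is nonempty and connected and $\delta(D)$ is rigid, then $\delta(B)$ is a rigid bond for every component $B$ of $J-D$.*

*(c) If $J$ has an edge, then it has a rigid bond.*

*Proof.* (a) Call the sets $A\times\{i\}$ and $B\times\{j\}$ blocks. They are connected by fixed edges, so every copy is a union of blocks. Blocks of the same kind are nonadjacent and smaller than $J$. Thus each copy contains a block of each kind, and these account for all its vertices.

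(b) The set $A=V(J)\setminus B$ is connected, so $\delta(B)$ is a bond. A factor of $J^N_{\delta(B)}$ is also a factor of $J^N_{\delta(D)}$. So it keeps each set $D\times\{i\}$ within one copy, and likewise each $B'\times\{i\}$, for every component $B'$ of $J-D$. For $B'\ne B$, all neighbors of $B'\times\{i\}$ in $J^N_{\delta(B)}$ lie in $D\times\{i\}$, so these two sets lie in the same copy.

Thus every copy is a union of blocks, and as in (a) it consists of one block of each kind. These two blocks induce a graph isomorphic to $J$, so the copy uses all their edges.

(c) Let $z$ have maximum degree. Every free edge of $J^N_{\delta(\{z\})}$ meets some vertex $(z,i)$, so a factor has at most $N\deg(z)$ free edges. Hence $\delta(\{z\})$ is rigid, and (b) applies. ∎

The next lemma is used only to evaluate $\rho$ in examples. A graph is a *core* if all its endomorphisms are automorphisms.

**Lemma 5.** *A bond $\delta(B)$ of $J$ is rigid if $J$ is a core or if $J$ is $(|B|+1)$-connected.*

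*Proof.* A copy in the blow-up projects to an endomorphism of $J$. If $J$ is a core, the copy therefore has exactly $|\delta(B)|$ free edges.

In the second case let $A=V(J)\setminus B$, and take a copy with at most $|B|$ vertices in $B\times[N]$. The rest of the copy is connected, so it lies in one set $A\times\{i\}$ and, by size, equals it. By averaging, every copy in a factor has this form. So each $(v,j)$ with $v\in B$ meets at most $|N(v)\cap A|$ free edges of the factor, which gives at most $N|\delta(B)|$ in total. ∎

Bonds of trees have one edge, so Lemma 4(c) gives $\rho=1$ for trees. Taking a single vertex as $B$ in Lemma 5 gives the stated values for cliques, cycles and $K_{2,b}$. Taking two adjacent vertices gives the value for $K_{a,b}$ with $a,b\ge3$.

Now consider the $2\times2a$ grid with $a\ge2$. Each row $B$ has $|N(B)|=2a$. By planar duality, a bond passes through an interval of squares and has one more edge than the interval has squares. So a bond with more than $a+1$ edges contains both rungs of the middle square and neither of its other two edges. In its blow-up with $N=2$, the two left halves of the grid, together with the free edges arising from their last rung, form a $2\times2a$ grid. The same holds for the right halves. This factor omits fixed edges, so $\rho\le a+1$.

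## 3 Upper Bound

We use one dynamic program for the subgraph problem and the induced problem. As in [3], the state of a partial solution counts its labeled parts, and there are too many states to keep them all. We show that it suffices to know each count *approximately* and a small number of sums of counts *exactly*. Which sums matter depends on the solution, but there are only $f(k)$ choices, so we try all of them.

In the subgraph problem, a *solution* is a family of disjoint connected subgraphs of $G$ whose union is isomorphic to $t$ disjoint copies of $H$. Its members are thus copies of components of $H$. In the induced problem, a solution is a family of $t$ disjoint induced copies of $H$.

**Definition 6.** A *piece* is a nonempty subgraph of $G$ with at most $h$ vertices. It must be connected in the subgraph problem and induced in the induced problem. A *partial solution* in $U\subseteq V(G)$ is a family of vertex-disjoint pieces in $G[U]$.

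The *trace* $\mathcal S|U$ of a partial solution $\mathcal S$ is obtained by restricting every piece to $U$ and discarding empty graphs. In the subgraph problem, we also split each restricted piece into its components. We say that $\mathcal S'$ *refines* $\mathcal S$, written $\mathcal S'\preceq\mathcal S$, if each piece of $\mathcal S'$ is a subgraph of a piece of $\mathcal S$.

Refinement is transitive and is preserved by taking traces.

Let $\Pi$ be the set of isomorphism types of $k$-labeled graphs with at most $h$ vertices, and let $m=|\Pi|$. The *state* of a partial solution in $V_x$ is the vector $s\in\{0,\dots,n\}^\Pi$ that counts its pieces of each type under $\lambda_x$.

**Definition 7.** A partial solution $\mathcal S$ in $V_x$ *serves* a solution $\mathcal P$ if some solution $\mathcal P'$ satisfies
$$\mathcal P'|V_x\preceq\mathcal S\qquad\text{and}\qquad\mathcal P'|\overline{V_x}\preceq\mathcal P|\overline{V_x}.$$
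Let $\varepsilon=\varepsilon(k)\in(0,1]$ and $r=r(k)\ge1$ be computable. The problem has the *$(\varepsilon,r)$-exchange property* if the following holds for every instance, node $x$ and solution $\mathcal P$. There are a partial solution $\mathcal S_0\preceq\mathcal P|V_x$, with state $s$, and a matrix $\Lambda\in\{0,1\}^{r\times\Pi}$ such that $\mathcal P$ is served by every partial solution in $V_x$ whose state $s'$ satisfies
$$\Lambda s'=\Lambda s\qquad\text{and}\qquad|s'_p-s_p|\le\varepsilon s_p\ \text{ for all }p\in\Pi.\tag{1}$$

Matrices with fewer than $r$ rows are padded with zero rows. We first show that the exchange property yields an algorithm.

**Lemma 8.** *Let $x$ have children $x_1,x_2$. Suppose that we are given partial solutions $\mathcal S_i$ in $V_{x_i}$ and a system of linear constraints on states. In time $f(k)$ times a polynomial in the input size, we can find a partial solution $\mathcal S$ in $V_x$ that satisfies the constraints and has $\mathcal S|V_{x_i}\preceq\mathcal S_i$ for $i=1,2$, or decide that none exists.*

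*Proof.* Such an $\mathcal S$ arises by cutting the pieces of $\mathcal S_1$ and $\mathcal S_2$ into smaller pieces, which we call fragments, and assembling these. We express this as an integer program with two kinds of nonnegative variables.

- For each side $i$, each type $p$, and each family of disjoint pieces inside a graph of type $p$, a variable counts the pieces of $\mathcal S_i$ that are cut in this way.
- For each *pattern*, a variable counts the pieces of $\mathcal S$ with this pattern. A pattern is a nonempty graph on at most $h$ vertices, each assigned a side $i$ and a label at $x_i$. In the induced problem, its edges between the sides are exactly those dictated by the labels. In the subgraph problem, they are a subset of those, and the pattern is connected.

We require that every piece of $\mathcal S_i$ is cut in exactly one way. For each side and type, we require that the number of fragments produced equals the number occurring in the traces of the chosen patterns. Fragments of the same side and type are interchangeable, so every integer solution yields a suitable $\mathcal S$, and conversely. The state of $\mathcal S$ is a linear function of the pattern variables, so we can add the given constraints.

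The number of variables depends only on $k$. By Lenstra's theorem [13], an integer program with $a$ variables can be solved in time $f(a)$ times a polynomial in its length. ∎

The same program decides whether a bond $\delta(B)$ of $J$ is rigid. Give each vertex of $J$ its own label, and let $\mathcal S_1$ and $\mathcal S_2$ consist of $N$ copies of $J-B$ and of $J[B]$, with $N$ a variable. Ask for $N$ copies of $J$ with more than $N|\delta(B)|$ edges between the sides. Hence $\rho(H)$ is computable.

**The algorithm.** Partition $\{0,\dots,n\}$ into $\{0\}$ and its intersections with the intervals $[(1+\varepsilon)^i,(1+\varepsilon)^{i+1})$. A *cell* is specified by one part $I_p$ for each $p\in\Pi$, a matrix $\Lambda\in\{0,1\}^{r\times\Pi}$, and a vector $b\in\{0,\dots,n\}^r$. It consists of the states $s$ with $\Lambda s=b$ and $s_p\in I_p$ for all $p$. Any two states in one cell satisfy (1).

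We may assume $n\ge2$. For every non-root node $x$ we compute a table $T_x$ of partial solutions, bottom-up.

- At a leaf, the table holds the partial solution consisting of the single vertex.
- At an inner node, we apply Lemma 8 to every cell and every pair in $T_{x_1}\times T_{x_2}$. For each cell we store one result, if there is any.

At the root, we apply Lemma 8 to every pair, with the linear constraints stating that $\mathcal S$ is a solution. We accept if one is found.

**Lemma 9.** *Under the $(\varepsilon,r)$-exchange property, the algorithm is correct and runs in time $f(k)n^{O(r)}$.*

*Proof.* The number of cells is at most $O(\varepsilon^{-1}\log n)^m\,2^{rm}(n+1)^r\le f(k)n^{r+1}$, which gives the running time.

We show by induction that, at every non-root node $x$, every solution $\mathcal P$ is served by a member of $T_x$. At a leaf, take $\mathcal P'=\mathcal P$. At an inner node, apply the claim for $x_1$ to $\mathcal P$, obtaining $\mathcal S_1\in T_{x_1}$ and a solution $\mathcal P_1$. Then apply the claim for $x_2$ to $\mathcal P_1$, obtaining $\mathcal S_2$ and $\mathcal P_2$. Since $V_{x_1}\subseteq\overline{V_{x_2}}$, we get
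$$\mathcal P_2|V_{x_i}\preceq\mathcal S_i\quad(i=1,2),\qquad\mathcal P_2|\overline{V_x}\preceq\mathcal P|\overline{V_x}.$$

Apply the exchange property to $\mathcal P_2$, obtaining $\mathcal S_0$ and $\Lambda$. Consider the cell with matrix $\Lambda$ that contains the state of $\mathcal S_0$. The call of Lemma 8 for this cell and $(\mathcal S_1,\mathcal S_2)$ succeeds, as witnessed by $\mathcal S_0$. So $T_x$ has a member in this cell. It serves $\mathcal P_2$, and hence $\mathcal P$.

At the root, $\mathcal P_2$ itself witnesses that a call succeeds. Conversely, the algorithm accepts only when it has found a solution. ∎

**Subgraphs.** We now prove the exchange property. The idea is to rearrange a solution until a fixed fraction of the pieces of each frequent type is attached through rigid bonds. These pieces then absorb any small change of the state.

**Lemma 10.** *$H$-Packing has the $(\varepsilon,r)$-exchange property with $r=O(k^{\rho(H)})$ and a suitable $\varepsilon$.*

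*Proof.* Let $J$ range over representatives of the components of $H$. Choose a constant $L\ge1$ such that, for every non-rigid $F\subseteq E(J)$, some factor of $J_F^L$ omits a fixed edge. Such an $L$ exists because a witness for $N$ extends to every larger $N$. Let $U=V_x$, and call an edge *crossing* if it has exactly one end in $U$.

*Step 1: choosing the solution.* Among the solutions whose traces on $U$ and $\overline U$ refine those of $\mathcal P$, choose $\mathcal P_0$ with the fewest non-crossing edges. Let $\mathcal S_0=\mathcal P_0|U$, and let $s$ be its state.

For every type $p$, *mark* $\lfloor s_p/(hm)\rfloor$ pieces of $\mathcal S_0$ of type $p$, so that no copy in $\mathcal P_0$ contains two marked pieces. This can be done greedily, in order of nondecreasing $s_p$. Indeed, type $p$ and the earlier types need at most $s_p/h$ marks together, while at least $s_p/h$ copies contain a piece of type $p$.

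Consider all solutions that have the same two traces as $\mathcal P_0$ and have the marked pieces in distinct copies. Among them, choose $\mathcal P_1$ with the most edges leaving marked pieces.

For each copy in $\mathcal P_1$ with a marked piece, fix an isomorphism $\varphi$ from the appropriate $J$ onto it. Its *profile* is the tuple $(J,S,\ell,D)$, where $S=\varphi^{-1}(U)$, $\ell=\lambda_x\circ\varphi|_S$, and $D$ is the preimage of the marked piece. Thus $D$ is a component of $J[S]$. Let $M=M(k)$ be the number of possible profiles.

*Step 2: if $L$ copies share a profile $(J,S,\ell,D)$, then $\delta(D)$ is rigid.* Let $\varphi_1,\dots,\varphi_L$ be their isomorphisms. If $uv\in\delta(D)$ with $u\in D$, then $v\notin S$, and all vertices $\varphi_i(u)$ have the same label. So $\varphi_i(u)\varphi_j(v)$ is a crossing edge of $G$ for all $i,j$. Hence $(v,i)\mapsto\varphi_i(v)$ embeds $J^L_{\delta(D)}$ in $G$.

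Suppose that $\delta(D)$ is not rigid, and replace the $L$ copies by a factor that omits a fixed edge. The new solution covers the same vertices and has no new non-crossing edge, so its traces refine those of $\mathcal P_0$. By the choice of $\mathcal P_0$, it has lost no non-crossing edge. So it has the same traces, and each of the $L$ marked pieces lies within one new copy.

Every new copy meets one of these marked pieces, since all components of $J^L_{\delta(D)}-(D\times[L])$ are smaller than $J$. So every new copy contains exactly one. The edges leaving these pieces are precisely the free edges, and the new factor has more than $L|\delta(D)|$ of them. This contradicts the choice of $\mathcal P_1$.

*Step 3: the matrix.* Put $\varepsilon=1/(hmML)$, and call $p$ *frequent* if $\varepsilon s_p\ge1$. A frequent type has at least $ML\lfloor\varepsilon s_p\rfloor$ marked pieces. So at least $L\lfloor\varepsilon s_p\rfloor$ of their copies share a profile $(J_p,S_p,\ell_p,D_p)$. By Step 2, $\delta(D_p)$ is rigid.

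For each pair $(J,D)$ that occurs as some $(J_p,D_p)$, the matrix $\Lambda$ has the following rows.

- The row $(J,D)$ has a $1$ at each frequent $p$ with $(J_p,D_p)=(J,D)$.
- For each component $B$ of $J-D$ and each $c\colon N(B)\to[k]$, the row $(J,D,B,c)$ has a $1$ at those of these $p$ that satisfy $\ell_p|_{N(B)}=c$.

All other entries are $0$. By Lemma 4(b), $|N(B)|\le\rho(H)$, so there are $O(k^{\rho(H)})$ rows.

*Step 4: the exchange.* Let $\mathcal S$ have a state $s'$ satisfying (1). Then $s$ and $s'$ differ only at frequent types $p$, and there by at most $\lfloor\varepsilon s_p\rfloor$.

For each $p$ with $s_p>s'_p$, delete from $\mathcal P_1$ exactly $s_p-s'_p$ marked pieces whose copies have the profile chosen for $p$. Simultaneously replace all remaining pieces of $\mathcal S_0$ by distinct pieces of $\mathcal S$ of the same types. Labels are preserved, so all required crossing edges still exist.

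A deleted piece of type $p$ leaves behind a copy of $J_p[B]$ for each component $B$ of $J_p-D_p$. Call it a *branch* of kind $(J_p,D_p,B,\ell_p|_{N(B)})$. The vertices by which it was attached to the deleted piece lie outside $U$. They are therefore adjacent to all vertices of $U$ that carry the relevant labels.

For each $p$ with $s'_p>s_p$, there are $s'_p-s_p$ unused pieces of type $p$ in $\mathcal S$. Each is isomorphic to $J_p[D_p]$ labeled by $\ell_p$. It extends to a copy of $J_p$ if it receives one branch of kind $(J_p,D_p,B,\ell_p|_{N(B)})$ for every $B$.

The rows $(J,D,B,c)$ of the equation $\Lambda s'=\Lambda s$ say that supply equals demand for every kind of branch. The rows $(J,D)$ say that we rebuild as many copies of each $J$ as we destroyed. We obtain a solution with traces $\mathcal S$ and $\mathcal P_0|\overline U$. So $\mathcal S$ serves $\mathcal P$. ∎

**Induced subgraphs.** Here the saving comes from pieces that miss one vertex. If each can be completed in at least two ways, then the completing vertices can be reassigned between the types.

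**Lemma 11.** *For $h\ge3$, Induced $H$-Packing has the exchange property with $\varepsilon=2^{-k}m^{-2}$ and $r=O(k^{h-1})$. If $\nu(H)\ge2$, one can take $r=O(k^{h-2})$.*

*Proof.* Let $U=V_x$ and $\mathcal S_0=\mathcal P|U$, with state $s$. Give $\Lambda$ a unit row for each type with at most $h-2$ vertices, and one row summing all types with $h$ vertices. Under (1), the smaller pieces can be replaced type by type. Also, $s_p=0$ implies $s'_p=0$, so the number of complete copies of $H$ is preserved. Adding unit rows for the types with $h-1$ vertices proves the first claim.

Now let $\nu(H)\ge2$. Let $p_1,\dots,p_a$ be the types with $h-1$ vertices that occur in $\mathcal S_0$. Write $s_j$ for $s_{p_j}$ and $s'_j$ for $s'_{p_j}$, and order the types so that $s_1\ge\dots\ge s_a$. Describe each vertex outside $U$ by the vector $y\in\{0,1\}^k$ that indicates the labels of its neighbors in $U$.

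Let $Q$ be a graph of type $p_j$, with labeling $\ell$. It has at least two extensions, and by counting edges they all have the same size. Choose nonzero reals $\gamma_X$, one for each extension $X$, with sum zero. Put
$$g_j(y)=\sum_X\gamma_X\prod_{u\in X}y_{\ell(u)}\prod_{u\in V(Q)\setminus X}(1-y_{\ell(u)}).$$
The terms of degree $h-1$ cancel, so $\deg g_j\le h-2$. A vertex with vector $y$ completes a piece of type $p_j$ to an induced copy of $H$ if and only if $g_j(y)\ne0$.

Among the $s_i$ vertices that complete pieces of type $p_i$ in $\mathcal P$, choose a set $R_i$ of at least $s_i/2^k$ vertices with a common vector $y^i$. Define a digraph on $[a]$ with an arc $i\to j$ whenever $i\ne j$ and $g_j(y^i)\ne0$. Call $j$ a *root* if it lies on no directed cycle inside $[j]$.

The largest vertex of a cycle is not a root, so the roots induce an acyclic digraph. In a topological order, the matrix $(g_j(y^i))$ restricted to the roots is therefore triangular with nonzero diagonal. Hence the polynomials of the roots are linearly independent, and there are at most $\binom{k+h-2}{h-2}$ roots.

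For each non-root $j$, fix a cycle $Z_j$ through $j$ inside $[j]$, and choose another vertex of $Z_j$ as the parent of $j$. Parents are smaller than their children, so this defines a forest with one tree per root. For each tree, add a row to $\Lambda$ summing its types. In total, $\Lambda$ has $O(k^{h-2})$ rows.

Let $\mathcal S$ have a state $s'$ satisfying (1). Let $d_j$ be the sum of $s'_i-s_i$ over the subtree of $j$. Then $|d_j|\le m\varepsilon s_j$, and $d_j=0$ for every root.

Initially, assign each completing vertex to the type that it completes in $\mathcal P$. To *send a unit* along an arc $i\to i'$, reassign a vertex of $R_i$ that has not yet been moved to $p_{i'}$. For every non-root $j$, send $|d_j|$ units along a path in $Z_j$: from the parent to $j$ if $d_j\ge0$, and from $j$ to the parent otherwise. Only indices $j\ge i$ use $R_i$, and
$$\sum_{j\ge i}|d_j|\le m^2\varepsilon s_i\le|R_i|,$$
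so there are enough vertices.

The number of vertices assigned to $p_j$ changes by $d_j-\sum_{i\text{ child of }j}d_i=s'_j-s_j$. Thus all pieces of $\mathcal S$ with $h-1$ vertices can be completed. The trace outside $U$ is unchanged, so $\mathcal S$ serves $\mathcal P$. ∎

*Proof of Theorems 1 and 3(a).* Combine Lemma 9 with Lemma 10 and Lemma 11, respectively. ∎

## 4 Lower Bound

We reduce from Chained Multi-Colored Clique. Until the final proofs, $H$ is connected and $h\ge3$. We first build a gadget that covers either all or none of a prescribed vertex set. We then build *columns*, which transmit many counters using few labels. Only the columns differ between the subgraph problem and the induced problem.

**Links.** For distinct vertices $w,w'$ of $H$, let $\sigma(w,w')$ be the number of other vertices that lie on every $w$–$w'$ path. Fix a pair $w,w'$ maximizing $\sigma$. A *link* with distinct ends $u,v$ consists of a new copy $I$ of $H-w'$, with both $u$ and $v$ joined to the copy of $N(w')$. The vertices of $I$ get no other neighbors. Thus $I$ together with either end induces $H$.

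**Lemma 12.** *In every $H$-factor of a graph containing a link, one copy consists of $I$ and exactly one end.*

*Proof.* Since $|I|=h-1$, every copy that meets $I$ contains an end. If only one copy meets $I$, we are done. Otherwise exactly two do, and each contains exactly one end.

Let $H'$ be the one containing the vertex $w$ of $I$, and say that it contains $u$. It has at most $h-2$ vertices in $I$, so it has a vertex $y\notin I\cup\{u\}$. Every $w$–$y$ path in $H'$ first leaves $I$ at $u$, and up to that point it corresponds to a $w$–$w'$ path in $H$. So at least $\sigma(w,w')+1$ other vertices lie on every $w$–$y$ path in $H'$. Since $H'\cong H$, this contradicts maximality. ∎

We say that the link *takes* this end.

**Covering gadget.** A *switch* is a new copy of $H$ in which each vertex is an end of exactly one link and has no other outside neighbors. Let $Z$ be a set of existing vertices, split into $h$-tuples $Z_1,\dots,Z_b$. The *covering gadget* on $Z$ has, for each $i\in[b]$, three switches $P_i,P'_i,Q_i$ and the following links:

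- one from $P_i$ to each of $h-2$ vertices of $Z_i$, and one from $P'_i$ to each of the other two;
- $h-2$ links between $P'_i$ and $Q_i$;
- one between $P_i$ and $Q_i$, and one between $P_i$ and $Q_{i+1}$, where $Q_{b+1}=Q_1$.

Each switch has exactly $h$ links, as required. The $i$-th *segment* consists of $P_i,P'_i,Q_i$ and the new vertices of the links at $P_i$ and $P'_i$.

**Lemma 13.** *In every $H$-factor, the copies meeting the segments of a covering gadget cover exactly these segments together with either all of $Z$ or none of $Z$. Both alternatives can be realized by induced copies.*

*Proof.* By Lemma 12, a switch vertex not taken by its link is covered by a copy inside its switch. So each switch is either *closed*, meaning that it forms a copy, or *open*, meaning that all its vertices are taken.

Of two linked switches, exactly one is open. Since $h\ge3$, the links connect all switches of the gadget. Hence there are two cases. If all $Q_i$ are open and all $P_i,P'_i$ are closed, the links take all of $Z$. In the opposite case, they take none of $Z$. In both cases, the closed switches and the links with their taken ends are disjoint induced copies of $H$. ∎

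We call the gadget *on* in the first case and *off* in the second.

**Columns.** We choose a partition $V(H)=A\cup B$ and a set $W\subseteq A$ of size $d\ge1$.

- In the subgraph problem, let $\delta(B)$ be a rigid bond with $|N(B)|=\rho(H)$. Put $W=N(B)$ and $d=\rho(H)$.
- In the induced problem, assume that $H$ is 2-connected. Let $B=\{z\}$, where $H-z$ has $\nu(H)$ extensions, and put $d=h-1-\lfloor\log_2\nu(H)\rfloor$. This is positive because all extensions have the same size. While at least two extensions remain, choose a vertex on which they disagree, and keep the smaller of the two resulting groups. After at most $\lfloor\log_2\nu(H)\rfloor$ steps, one extension remains. Replacing $H$ by an isomorphic graph, we may assume that it is $N(z)$. Let $W$ consist of $d$ vertices of $A$ that were not chosen. Then $N(z)$ is the only extension that agrees with $N(z)$ outside $W$.

For an integer $g$, an *address* is a vector in $[g]^W$. A *column* consists of disjoint *$A$-blocks* and *$B$-blocks*, which are copies of $H[A]$ and $H[B]$, each with an address. Blocks of the same kind are nonadjacent.

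Consider a vertex $u$ of an $A$-block with address $c$ and a vertex $v$ of a $B$-block with address $c'$. If $u\notin W$ or $c_u=c'_u$, they are adjacent exactly when $uv\in E(H)$. Otherwise, they are nonadjacent in the subgraph problem, and they are adjacent exactly when $uv\notin E(H)$ in the induced problem.

From now on, factors are required to consist of induced copies in the induced problem.

**Lemma 14.** *A column with $N$ blocks of each kind has an $H$-factor if and only if every address occurs equally often on $A$-blocks and on $B$-blocks.*

*Proof.* An $A$-block and a $B$-block with equal addresses induce $H$, which proves sufficiency. For necessity, we show that every copy in a factor is such a pair.

In the subgraph problem, the column is a spanning subgraph of $H^N_{\delta(B)}$. By Lemma 4(a), every copy consists of one block of each kind. It has $|E(H)|$ edges, so all edges of $\delta(B)$ are present between the two blocks. Their addresses therefore agree on $W=N(B)$.

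In the induced problem, every copy contains a $B$-block, because it is connected and larger than an $A$-block. By counting, it contains exactly one. Since $H$ is 2-connected, the other $h-1$ vertices are connected, so they form an $A$-block. The neighborhood of $z$ in this block is an extension that agrees with $N(z)$ outside $W$. So it equals $N(z)$, and the addresses agree. ∎

**The graph $G$.** Take an instance of Chained Multi-Colored Clique. We may assume $\kappa\ge3$. After adding isolated vertices, we identify each class with $[q]$, where $h$ divides $q$.

List all pairs of classes in equal or consecutive layers, sorted by the smaller layer index. We may assume that there is an edge between the two classes of each pair. Each pair defines a *step* $\tau\in[T]$. If $j$ is the smaller layer index of the pair, let $X_\tau$ be the set of classes in layers $j$ and $j+1$. Put $X_0=X_{T+1}=\emptyset$. Each class belongs to $X_\tau$ for an interval of at least two steps.

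Let $g=\lceil(4\kappa)^{1/d}\rceil$. Using $4\kappa$ distinct addresses, give each class $V$ two addresses $c_V,\bar c_V$ according to its color and the parity of its layer. Within each $X_\tau$, all these addresses are distinct. An *encoding* of the value $a\in[q]$ for $V$ consists of $a$ blocks with address $c_V$ and $q-a$ blocks with address $\bar c_V$.

We build columns $1,\dots,T-1$. In step $\tau$, partition $X_\tau$ into *groups*: the pair of this step, and singletons. An *option* of a group chooses a vertex from each of its classes, where the two vertices must be adjacent if the group is the pair. For every option and every class $V$ of its group, we create the following new blocks:

- if $V\in X_{\tau-1}$, an encoding of the chosen value by $B$-blocks in column $\tau-1$;
- if $V\in X_{\tau+1}$, an encoding of the chosen value by $A$-blocks in column $\tau$.

Let $O_1,\dots,O_b$ be the vertex sets created for the options of one group. They are nonempty, and their sizes are divisible by $h$. Add sets $C_1,\dots,C_{b-1}$ of $h$ isolated vertices each. Let $G_0$ be the disjoint union of all columns and all these sets. We obtain $G$ from $G_0$ by adding covering gadgets on $O_i\cup C_i$ and on $C_i\cup O_{i+1}$, for every group and every $i<b$.

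**Lemma 15.** *$G$ has an $H$-factor if and only if the chained instance has a solution.*

*Proof.* Take a factor. Each $C_i$ is isolated in $G_0$, so exactly one of its two gadgets is on. Gadgets that are on cover disjoint sets. So in a group with $b$ options they cover $b-1$ of the sets $O_i$ and leave one untouched. Call the corresponding option *active*.

The blocks of the active options are covered by copies inside $G_0$, and hence inside single columns. Column $\tau$ has $q|X_\tau\cap X_{\tau+1}|$ active blocks of each kind. By Lemma 14, each class in $X_\tau\cap X_{\tau+1}$ receives the same value from the active options in steps $\tau$ and $\tau+1$. Thus each class has one value throughout. The active options of the pairs show that these values form a solution.

Conversely, a solution determines one option $O_j$ in each group. Turn on the gadgets on $O_i\cup C_i$ for $i<j$ and on $C_i\cup O_{i+1}$ for $i\ge j$, and turn off the others. Exactly the blocks of the chosen options remain, and they can be covered by Lemma 14. ∎

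**Bounded clique-width.** An ordering of the vertices has *width* at most $\omega$ if the vertices of each prefix have at most $\omega$ distinct neighborhoods outside the prefix. Such an ordering yields a linear $(\omega+1)$-expression in polynomial time. We keep one label per neighborhood, create the next vertex with a spare label, join it to its earlier neighbors, and merge labels as needed.

**Lemma 16.** *The graph $G$ and an ordering of width $O(\kappa^{1/d})$ can be computed in polynomial time.*

*Proof.* Every group has at most $q^2$ options, so the construction is polynomial. Order $G_0$ step by step and group by group. Within a group use the order $O_1,C_1,O_2,C_2,\dots$, keeping every block consecutive. Cut this ordering into consecutive $h$-tuples. Each gadget is attached to an interval of tuples, and each tuple belongs to at most two gadgets. Use these tuples, in order, to build the gadgets, and insert each segment right after its tuple.

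Consider a prefix, and let $Z'$ be the last tuple that it meets, say in step $\tau$. A gadget with an edge leaving the prefix is attached to $Z'$, and that edge meets either its first segment or its segment at $Z'$. So only $O(1)$ gadget edges leave the prefix. Also, the prefix cuts at most one block.

Every other edge leaving the prefix goes from an $A$-block to a $B$-block in column $\tau-1$ or $\tau$. For a vertex of an $A$-block, the neighbors in $B$-blocks depend only on the column, on the vertex $u\in A$ that it represents, and on the coordinate $c_u$ if $u\in W$. Hence the width is at most $2hg+O(1)$. ∎

*Proof of Theorem 2.* Suppose first that $H$ is connected. Lemmas 15 and 16 give a polynomial-time reduction with $k=O(\kappa^{1/\rho(H)})$. This proves W[1]-hardness, since Multi-Colored Clique is W[1]-hard. An $f(k)n^{o(k^{\rho(H)})}$ algorithm would solve the chained problem in time $f'(\kappa)n^{o(\kappa)}$ for some computable $f'$.

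In general, choose a component $J$ with at least three vertices and $\rho(J)=\rho(H)$. This is possible by Lemma 4(c), as smaller components have $\rho\le1$. Construct $G$ for $J$; we may assume that it has $t|V(J)|$ vertices. Let $K$ consist of $t$ disjoint copies of $H-V(J)$, and output the disjoint union $G+K$. Appending $K$ increases the width by at most $h$. A $J$-factor of $G$ clearly gives an $H$-factor of $G+K$.

Conversely, an $H$-factor of $G+K$ gives an injective homomorphism $\psi\colon tJ+K\to G+K$, where $tJ$ consists of $t$ disjoint new copies of $J$. Apply $\psi$ repeatedly to each component of $tJ$ until its image lies in $G$. At each stage the image is connected, so it lies entirely in $K$ or entirely in $G$. Since $\psi$ is injective and no vertex of $tJ$ is in its image, the trajectories of the vertices of $tJ$ neither repeat nor meet. So the process terminates and embeds $tJ$ in $G$. Thus $G$ has a $J$-factor. ∎

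*Proof of Theorem 3(b).* If $H$ is 2-connected, Lemmas 15 and 16 give a reduction with $k=O(\kappa^{1/d})$, and we conclude as above. Otherwise, apply the reduction to the complement of $H$, which has the same value of $\nu$, and complement the output. This preserves the width of the ordering and turns induced copies of the complement of $H$ into induced copies of $H$. ∎

## 5 Conclusion

For every $H$ with a component on at least three vertices, the optimal exponent of $H$-Packing and $H$-Partition parameterized by clique-width is $\Theta(k^{\rho(H)})$, under the Chained Clique Hypothesis. For induced copies, the exponent is not determined by the number of vertices of $H$.

Our classification of the induced problem is incomplete in two respects. First, the bounds of Theorem 3 do not match when $\nu(H)\ge4$. We know of no graph with this property, and ask whether one exists. Second, we prove no lower bound when neither $H$ nor its complement is 2-connected, as is the case for stars and for $P_4$. It also remains open whether the factor $f(k)$ in our algorithms can be removed.
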